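\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\RD}{\mathcal R}
\newcommand{\Sch}{\mathscr S}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Cc}{\mathcal C_c}
\newcommand{\Cr}{C^*_r(\G)}
\newcommand{\Pz}{\Psi^{0,0}(\G)}
\newcommand{\Preg}{\Psi^{-\infty,0}(\G)}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\rm(\theenumi)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\begin{document}

\title[Spectral invariance of Schwartz algebras]
{A short proof of spectral invariance for the Schwartz algebra of a groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

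\begin{abstract}
Lauter, Monthubert, and Nistor proved that the Schwartz space of a continuous
family groupoid of polynomial growth is closed under holomorphic functional
calculus in the reduced $C^*$-algebra. We give a direct proof, based on one
conjugation by a slowly varying weight. It uses no spectral radii, no
derivations, and no topology on the Schwartz space. We then recover the
corresponding algebras of pseudodifferential operators of order $0$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $T$ be convolution with a Schwartz function on $\RR^n$, and suppose that
$1+T$ is invertible on $L^2(\RR^n)$. The Fourier transform shows that
$(1+T)^{-1}-1$ is again convolution with a Schwartz function. On other
non-compact spaces this tool is missing, and the decay of an inverse away from
the diagonal has to be extracted from its boundedness on $L^2$.

Lauter, Monthubert, and Nistor \cite{lmn} obtained a general result of this kind.
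Let $\G$ be a continuous family groupoid with a length function $\phi$ of
polynomial growth. Then the Schwartz space $\Sch(\G,\phi)$ is closed under
holomorphic functional calculus in $\Cr$ \cite[Theorem 6]{lmn}. This is the theorem
we reprove, with the same hypotheses, as Theorem \ref{main} below. It applies, for
instance, to the groupoids of the $b$-calculus and of the cusp-calculus.

The proof in \cite{lmn} follows Lafforgue \cite{laf}. It introduces a doubly
indexed scale of Banach algebras, embeds them in $\Cr$, and compares spectral
radii three times. Spectral radii, combined with inequalities between norms, are
also a standard tool for Jaffard's theorem \cite{jaf} and its relatives; see
\cite{gk} and, for a recent groupoid version, \cite{jau}. A second method goes back
to Ji \cite{ji}. One regards the commutator with $\phi$ as a closed derivation,
identifies the algebra by means of the domains of all its powers, and uses the
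spectral invariance of these domains. For \'etale groupoids this is done in
\cite{hou,aop}; see also \cite{flo}. There a kernel is recovered by applying the
operator to the point mass at a unit, which is not an $L^2$-vector when the fibers
have positive dimension.

Our argument works with one function $f$ at a time. The weight
$(1+\varepsilon\phi)^k$ has the same order of growth for every $\varepsilon>0$, yet
conjugation by it moves $f$ by only $O(\varepsilon)$ in operator norm. Hence any
holomorphic function $g(f)$ is bounded on the weighted $L^2$-spaces. Writing
\[
  h(f)=h(0)+h'(0)f+f\,g(f)\,f ,
\]
we let the two outer factors absorb all derivatives, and the Cauchy--Schwarz
inequality turns the weighted bound into pointwise decay. Thus the Schur test, a
Neumann series, and the Cauchy--Schwarz inequality replace both the scale of Banach
algebras and the iterated commutators.

The ingredients have a history. Conjugating a resolvent by a weight is the method
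of Combes and Thomas \cite{ct}, usually applied with exponential weights; see
\cite{shu} for manifolds of bounded geometry. Truncated weights are familiar from
Agmon's work \cite{agm}. The displayed identity and the Cauchy--Schwarz estimate for
a triple product both occur in \cite{lmn}, in Sections 2 and 6 respectively. Our
contribution is the observation that the Combes--Thomas argument, with the
polynomial weights above, supplies all that is missing.

In {\sc Section} \ref{S1} we fix the notation. {\sc Section} \ref{S2} contains the
whole proof of the theorem. In {\sc Section} \ref{S3}, which is not needed for that
proof and uses standard arguments, we pass to operators of order $0$ and recover
Theorem 4, Corollary 3, and Proposition 5 of \cite{lmn}. The separate construction
in \cite[Section 5]{lmn}, of kernels smooth up to the boundary for the
$c_n$-calculi, is not considered here. No result of \cite{lmn} is used.

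\section{The Schwartz space of a groupoid}\label{S1}

\subsection{Definitions}
Throughout, $\G$ is a Hausdorff continuous family groupoid with compact space of
units $M$, domain map $d$, range map $r$, and Lie algebroid $A(\G)$; see
\cite{cfg}. A positive density on $A(\G)$ trivializes the half-density bundles and
gives a right invariant Haar system $(\mu_x)$ on the manifolds $\G_x=d^{-1}(x)$.

Let $\LL$ be the $C^*$-algebra of bounded families $b=(b_x)_{x\in M}$ of operators
on the spaces $L^2(\G_x)$, with norm $\|b\|=\sup_x\|b_x\|$ and unit $e$. We identify
a continuous function $f$ on $\G$ with the family
\[
  (f_x\xi)(\gamma)=\int_{\G_x}f(\gamma\eta^{-1})\xi(\eta)\,d\mu_x(\eta),
  \qquad \xi\in\Cc(\G_x),
\]
whenever this family extends to an element of $\LL$. On $\Cc(\G)$ the product is
convolution, and $f^*(\gamma)=\overline{f(\gamma^{-1})}$. The closure of $\Cc(\G)$
in $\LL$ is $\Cr$, and we put $\B=\CC e+\Cr$. The spectrum $\sigma(b)$ is the same
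in every $C^*$-subalgebra of $\LL$ containing $b$ and $e$. A subalgebra
$A\subseteq\LL$ is {\em closed under holomorphic functional calculus} if
$h(a)\in\CC e+A$ whenever $a\in\CC e+A$ and $h$ is holomorphic near $\sigma(a)$.

\begin{definition}
A {\em length function with polynomial growth} is a proper continuous map
$\phi:\G\to[0,\infty)$ such that, for some constants $c$ and $N$,
\[
 \phi(\gamma\eta)\le\phi(\gamma)+\phi(\eta),\qquad
 \phi(\gamma^{-1})=\phi(\gamma),\qquad
 \mu_x\{\phi\le t\}\le c(1+t^N)
\]
for all composable $\gamma,\eta$, all $x\in M$, and all $t\ge0$. Given $\phi$, we
denote by $\RD$ the space of continuous functions $f$ on $\G$ such that
$(1+\phi)^kf$ is bounded for every $k$.
\end{definition}

For $j=1,2$, set
\[
 \|f\|_j=\sup_x\max\big(\|f\|_{L^j(\G_x)},\|f^*\|_{L^j(\G_x)}\big).
\]
Summing over the sets $\{2^i\le1+\phi<2^{i+1}\}$ gives
$\|(1+\phi)^{-N-1}\|_1<\infty$, so both norms are finite on $\RD$. By right
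invariance, each row and each column of the kernel $f(\gamma\eta^{-1})$ on
$\G_x\times\G_x$ has $L^j$-norm at most $\|f\|_j$. In particular, the Schur test
reads as follows:
\begin{equation}\label{schur}
 \text{if the kernels of $b$ are dominated by $|f(\gamma\eta^{-1})|$, then }
 \|b\|\le\|f\|_1 .
\end{equation}
Cutting $f\in\RD$ off between the levels $\phi=n$ and $\phi=n+1$ gives functions in
$\Cc(\G)$ that converge to $f$ in both norms. Hence $\RD\subseteq\Cr$.

\subsection{Derivatives}
A real section $v$ of $A(\G)$, of class $\mathcal C^{\infty,0}$ so that it can be
applied repeatedly, acts on each $\G_x$ as the Lie derivative of half-densities
along the associated right invariant vector field. Let $P$ and $Q$ be finite,
possibly empty, products of such sections, and let $f\in\LL$. We write $PfQ=f'$,
where $f'\in\LL$, if
\begin{equation}\label{weak}
 P_xf_xQ_x\xi=f'_x\xi\qquad\text{for all }x\in M,\ \xi\in\Cc^\infty(\G_x),
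\end{equation}
as distributions on $\G_x$.

\begin{definition}[{\cite[Section 6]{lmn}}]
The {\em Schwartz space} $\Sch=\Sch(\G,\phi)$ consists of the functions $f\in\RD$
such that $PfQ\in\RD$ for all $P$ and $Q$ as above.
\end{definition}

If $Pf\in\LL$, then $P_xf_x=(Pf)_x$ on all of $L^2(\G_x)$, since both sides are
continuous maps into distributions. Consequently, for $f,f',b\in\LL$,
\begin{equation}\label{outer}
 P(fbf')Q=(Pf)\,b\,(f'Q)\qquad\text{whenever }Pf,\,f'Q\in\LL .
\end{equation}

\section{Closure under holomorphic functional calculus}\label{S2}

\subsection{Triple products}
We first write down the kernel of a triple product, and then estimate it.

\begin{lemma}\label{kernel}
If $f_1,f_2\in\RD$ and $b\in\B$, then $f_1bf_2$ is given by the continuous function
\begin{equation}\label{u}
 u(\gamma)=\int_{\G_x}f_1(\gamma\eta^{-1})\,
 \big(b_x(f_2|_{\G_x})\big)(\eta)\,d\mu_x(\eta),\qquad x=d(\gamma).
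\end{equation}
\end{lemma}

\begin{proof}
For $f_1,f_2\in\Cc(\G)$ and $b\in\CC e+\Cc(\G)$, this is the definition of
convolution. In general, approximate $f_1,f_2$ in $\|\cdot\|_1+\|\cdot\|_2$, and $b$
in norm, by such elements. The products converge in $\LL$ by \eqref{schur}. The
functions \eqref{u} converge uniformly, because
$|u|\le\|f_1\|_2\|b\|\,\|f_2\|_2$ by the Cauchy--Schwarz inequality. The two limits
therefore act in the same way on each $\Cc(\G_x)$.
\end{proof}

\begin{lemma}\label{decay}
If $f,f_1,f_2\in\RD$ and $g$ is holomorphic near $\sigma(f)$, then
$f_1g(f)f_2\in\RD$.
\end{lemma}

\begin{proof}
Fix an integer $k\ge1$ and let $\omega=(1+\phi)^k$. For $0<\varepsilon\le1$ and
$n\ge1$, consider the weight
\[
  w=\big(1+\varepsilon\min(\phi,n)\big)^k .
\]
It is bounded, symmetric, and submultiplicative. We have $1\le w\le\omega$ and, by
the binomial formula, $w-1\le\varepsilon\omega$. Multiplication by $w$ on the fibers
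is an invertible element $W$ of $\LL$.

For $\gamma,\eta\in\G_x$, the ratio $w(\gamma)/w(\eta)$ lies between
$w(\gamma\eta^{-1})^{-1}$ and $w(\gamma\eta^{-1})$. Hence
\[
 \Big|\frac{w(\gamma)}{w(\eta)}-1\Big|\le w(\gamma\eta^{-1})-1
 \le\varepsilon\,\omega(\gamma\eta^{-1}),
\]
and \eqref{schur} gives
\begin{equation}\label{small}
 \|WfW^{-1}-f\|\le\varepsilon\|\omega f\|_1 .
\end{equation}

Write $g(f)=\frac1{2\pi i}\int_\Gamma g(z)(ze-f)^{-1}dz$, and let $m$ be the maximum
of $\|(ze-f)^{-1}\|$ on the contour $\Gamma$. Now fix $\varepsilon$ so that
$\varepsilon\|\omega f\|_1\le1/(2m)$. By \eqref{small} and the Neumann series,
\[
 \|W(ze-f)^{-1}W^{-1}\|=\|(ze-WfW^{-1})^{-1}\|\le2m,\qquad z\in\Gamma .
\]
Integrating, we get $\|Wg(f)W^{-1}\|\le C$, with $C$ independent of $n$.

Let $u$ be the function \eqref{u} for $b=g(f)\in\B$. Insert
$w(\gamma)\le w(\gamma\eta^{-1})w(\eta)$ in the integral and apply the
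Cauchy--Schwarz inequality:
\[
 w(\gamma)|u(\gamma)|\le\|wf_1\|_2\,\|Wg(f)W^{-1}\|\,\|wf_2\|_2
 \le C\|\omega f_1\|_2\|\omega f_2\|_2 .
\]
Letting $n\to\infty$ shows that $(1+\varepsilon\phi)^ku$ is bounded, and so is
$(1+\phi)^ku$. Since $k$ was arbitrary, $u\in\RD$.
\end{proof}

\subsection{The theorem}
The main result is now immediate.

\begin{theorem}\label{main}
Let $\phi$ be a length function with polynomial growth on $\G$. Then
$\Sch(\G,\phi)$ is a subalgebra of $\Cr$ that is closed under holomorphic
functional calculus.
\end{theorem}

\begin{proof}
Let $f,f'\in\Sch$ and let $g$ be holomorphic near $\sigma(f)$. By \eqref{outer} and
Lemma \ref{decay},
\[
  P\big(fg(f)f'\big)Q=(Pf)\,g(f)\,(f'Q)\in\RD
\]
for all $P$ and $Q$. Thus $fg(f)f'\in\Sch$. The case $g=1$ shows that $\Sch$ is an
algebra.

Next let $a=\lambda e+f$ and let $h$ be holomorphic near $\sigma(a)$. Translating
$h$, we may take $\lambda=0$. We may also assume that $h$ is defined near $0$: if
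$0\notin\sigma(f)$, shrink its domain and extend it by zero. Then
$h(z)=h(0)+h'(0)z+z^2g(z)$ with $g$ holomorphic near $\sigma(f)$, and
\[
  h(f)=h(0)e+h'(0)f+fg(f)f\in\CC e+\Sch . \qedhere
\]
\end{proof}

\begin{remark}
The same proof allows subexponential growth. Let $\rho$ be continuous, increasing,
and concave, with $\rho(0)=0$, $\rho(t)\ge\log(1+t)$, and $\rho(t)/t\to0$ as
$t\to\infty$. Assume only that $\mu_x\{\phi\le t\}\le ce^{N\rho(t)}$, and define
$\RD$ and $\Sch$ with $e^{\rho(\phi)}$ in place of $1+\phi$. Then
$\|e^{-(N+2)\rho(\phi)}\|_1<\infty$, by summation over the sets
$\{i\le\phi<i+1\}$. In Lemma \ref{decay} take
\[
 \omega=e^{(k+1)\rho(\phi)},\qquad
 w=\exp\min\big(k\rho(\phi),\,\varepsilon\phi,\,n\big).
\]
Concavity makes $w$ submultiplicative, and $e^s-1\le se^s$ gives
$w-1\le\varepsilon\omega$. As $n\to\infty$, the weight $w$ increases to a function
that dominates a positive multiple of $e^{k\rho(\phi)}$. Nothing else changes.
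\end{remark}

\section{Pseudodifferential operators of order zero}\label{S3}

\subsection{Reduction to regularizing operators}
Let $\Psi^{m,0}(\G)$ be the space of classical, uniformly supported
pseudodifferential operators of order $m$ on $\G$. We use the following basic
properties of this calculus \cite{cfg}.

\begin{enumerate}
\item These spaces form a filtered $*$-algebra that contains the sections of
$A(\G)$. The ideal $\Preg=\Cc^{\infty,0}(\G)$ is dense in $\Cr$. Elliptic operators
are invertible modulo $\Preg$. Operators of sufficiently negative order belong to
$\Cc(\G)$.
\item We have $\Pz\subseteq\LL$. Its closure $\mathfrak A$ contains $\Cr$ as an
ideal, and the principal symbol identifies $\mathfrak A/\Cr$ with
$\mathcal C(S^*\G)$.
\item Fix a compact neighborhood $K$ of $M$ in $\G$. The operators of order $0$
supported in $K$ form a Fr\'echet space $\Psi_K$, continuously embedded in $\LL$,
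and $\Pz=\Psi_K+\Preg$.
\end{enumerate}

A {\em $\Psi^*$-algebra} \cite{gra} in $\LL$ is a $*$-subalgebra that contains $e$,
contains the inverses of its elements that are invertible in $\LL$, and has a
Fr\'echet topology finer than the norm topology. Such an algebra is closed under
holomorphic functional calculus; see \cite{gra} or \cite[Lemma 1.2]{sch}. Indeed,
its product is continuous by the closed graph theorem. Its group of units is open,
so inversion is continuous by a theorem of Banach \cite{ban}. Cauchy integrals
therefore converge in the algebra.

\begin{proposition}\label{reduction}
Let $I$ be a $*$-subalgebra of $\Cr$ that contains $\Preg$ and is a
$\Pz$-bimodule. Suppose that $(e-t)^{-1}\in\CC e+I$ for all $t\in I$ of
sufficiently small norm. Then $A=\Pz+I$ contains the inverses of its elements that
are invertible in $\LL$. If $I$ has a Fr\'echet topology finer than the norm
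topology, then $A$ is a $\Psi^*$-algebra.
\end{proposition}

\begin{proof}
Let $a\in A$ be invertible in $\LL$, hence in $\mathfrak A$. By (b), its principal
symbol is invertible, so (a) gives $q\in\Pz$ with $s=e-aq\in I$. Since
$a^{-1}s\in\Cr$, we can choose $q'\in\Preg$ so that
\[
  t=s-aq'=a(a^{-1}s-q')\in I
\]
has norm as small as we wish. Then $a(q+q')=e-t$, and
$a^{-1}=(q+q')(e-t)^{-1}\in A$. For the last assertion, topologize $A$ as the
quotient of $\Psi_K\oplus I$ by the kernel of the continuous addition map into
$\LL$.
\end{proof}

\subsection{Two algebras of order zero operators}
Choose sections $v_1,\dots,v_\nu$ spanning every fiber of $A(\G)$, and let
$\Delta=\sum v_i^2$. This operator is elliptic and formally self-adjoint. Formulas
\eqref{weak} and \eqref{outer} remain meaningful and valid for pseudodifferential
$P$ and $Q$, which are properly supported on the fibers.

Let $\E$ be either $\Cr$ or, when $\phi$ is given, $\RD$ with the norms
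$\sup|(1+\phi)^kf|$. In both cases $\E$ is a $*$-algebra containing $\Cc(\G)$. Put
\[
 \E^\infty=\{f\in\E:\ \Delta^if\Delta^j\in\E\text{ for all }i,j\ge0\}.
\]
With the seminorms induced by the maps $f\mapsto\Delta^if\Delta^j$, this is a
Fr\'echet space, since \eqref{weak} passes to norm limits. It contains $\Preg$, it
is closed under adjoints, and it is an algebra by \eqref{outer}.

\begin{lemma}\label{module}
If $f\in\E^\infty$ and $p,q$ are pseudodifferential operators of any order, then
$pfq\in\E^\infty$. In particular, $\RD^\infty=\Sch$.
\end{lemma}

\begin{proof}
Take $l$ large and let $E$ be a parametrix of $\Delta^l$. By (a),
\[
 p=(pE)\Delta^l+p(e-E\Delta^l)=\kappa_l\Delta^l+\kappa_0,
 \qquad \kappa_0,\kappa_l\in\Cc(\G).
\]
Similarly $q=\Delta^l\kappa'_l+\kappa'_0$. Hence
\begin{equation}\label{four}
 pfq=\sum_{i,j\in\{0,l\}}\kappa_i\,(\Delta^if\Delta^j)\,\kappa'_j\in\E .
\end{equation}
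Replacing $p$ and $q$ by $\Delta^ip$ and $q\Delta^j$ gives $pfq\in\E^\infty$. This
also shows that $\RD^\infty\subseteq\Sch$, and the opposite inclusion is clear.
\end{proof}

\begin{corollary}
Let $\phi$ be a length function with polynomial growth. Then
$\Psi^0_s(\G)=\Pz+\Sch(\G,\phi)$ is a $\Psi^*$-algebra, and hence is closed under
holomorphic functional calculus. If $a\in\Psi^0_s(\G)$ is Fredholm in a faithful
unital representation of $\mathfrak A$, then it has a parametrix in $\Psi^0_s(\G)$,
with remainders of finite rank.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{module}, Proposition \ref{reduction} applies
to $I=\Sch$. If $a$ is Fredholm, then $0$ is not an accumulation point of
$\sigma(a^*a)$. Let $h=0$ near $0$ and $h(z)=1/z$ near the rest of the spectrum.
Then $q=h(a^*a)a^*$ lies in $\Psi^0_s(\G)$, and $e-qa$ and $e-aq$ are the
projections onto the kernels of $a$ and $a^*$.
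\end{proof}

If no decay is asked for, no length function is needed. The next proof is the
semi-ideal argument of \cite[Section 2]{lmn}, applied to an algebra of regularizing
operators like that of Vassout \cite{vas}.

\begin{corollary}
For every $\G$ there is a $\Psi^*$-algebra that contains $\Pz$ as a dense
subalgebra and consists of invariant families of pseudodifferential operators on
the fibers $\G_x$.
\end{corollary}

\begin{proof}
Take $\E=\Cr$ and let $I$ be the closure of $\Preg$ in $\E^\infty$. It is closed
under adjoints. It is a $\Pz$-bimodule, because $f\mapsto pfq$ is continuous on
$\E^\infty$ by \eqref{four}. By \eqref{outer}, the product is continuous from
$I\times\B\times I$ to $\E^\infty$. Since $\CC e+\Preg$ is dense in $\B$, it follows
that $I\B I\subseteq I$. So $I$ is an algebra, and
\[
  (e-t)^{-1}=e+t+t(e-t)^{-1}t\in e+I\qquad(t\in I,\ \|t\|<1).
\]
By Proposition \ref{reduction}, $\Pz+I$ is a $\Psi^*$-algebra. The subalgebra $\Pz$
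is dense, being the image of $\Psi_K\oplus\Preg$.

Invariance passes to norm limits, so it remains to see that $f_x$ has a smooth
kernel for $f\in I$. The operators $\Delta_x^if_x\Delta_x^j$ are bounded, so their
kernels all lie in one local Sobolev space on $\G_x\times\G_x$. Thus every power of
the elliptic operator $\Delta_x\otimes1+1\otimes\Delta_x^{t}$ maps the kernel of
$f_x$ into that space. By elliptic regularity, this kernel is smooth.
\end{proof}

\end{document}
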